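# A short proof of Derbez's homeomorphism criterion for Haken manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derbez proved that a map between closed Haken manifolds of equal simplicial volume is homotopic to a homeomorphism if it is an integral homology equivalence on every finite cover. We give a short proof, which works in covers corresponding to abelian subgroups of the target group. It includes the graph manifold case of Perron and Shalen, and shows that equality of first Betti numbers suffices.

## 1. Introduction

As in [D1], Haken manifolds are connected and orientable, and $\|M\|$ is the simplicial volume. Given a map $f\colon M\to N$ and a cover $\tilde N$ of $N$, we write $\tilde f\colon\tilde M\to\tilde N$ for the pullback.

**Theorem 1** (Derbez [D1, Theorem 1.1]). *Let $f\colon M\to N$ be a map between closed Haken manifolds with $\|M\|=\|N\|$. If $\tilde f$ is an integral homology equivalence for every finite cover $\tilde N$ of $N$, then $f$ is homotopic to a homeomorphism.*

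**Previous work.** The case $\|M\|=0$ is due to Perron and Shalen [PS]. Their proof used an incorrect statement about graph manifold groups. It was repaired by Aschenbrenner and Friedl [AF], who also treated the case where $\pi_1M$ is residually finite solvable. Derbez's 64-page paper proves the case $\|M\|>0$ and quotes [PS] for the rest. The volume hypothesis cannot be dropped [BW].

The combination of [PS], [AF] and [D1] is the only earlier proof of Theorem 1 that I know, and it is the one cited by Boileau and Friedl [BF]. Later criteria have different hypotheses: volumes of Seifert bases in [D2], and ranks or Heegaard genera of finite covers in [BF].

**What is new.** We prove Theorem 1 with three short lemmas and a three-step argument. The same proof gives the following stronger statement, which to my knowledge is new.

**Theorem 2.** *Let $f\colon M\to N$ be a $\pi_1$-surjective map of degree $d\neq0$ between closed Haken manifolds, with $\|M\|=|d|\,\|N\|$. If $b_1(\tilde M)=b_1(\tilde N)$ for every finite cover $\tilde N$ of $N$, then $f$ is homotopic to a homeomorphism.*

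An integral homology equivalence has degree $\pm1$ and is therefore $\pi_1$-surjective. So Theorem 2 implies Theorem 1.

The earlier proofs homotope $f$ until the pieces of $M$ match those of $N$, and [D1] also needs a factorization theorem for maps that degenerate on tori. We do neither. Instead we look at the cover of $M$ pulled back from an infinite cyclic subgroup of $\pi_1N$. Every torus in this cover bounds a compact submanifold (Lemma 2). Compact graph manifolds with one incompressible boundary torus, on the other hand, acquire nonseparating tori in suitable cyclic covers (Lemma 3). These two facts control the kernel of $f_*$ on the Seifert pieces, and one intersection argument finishes the proof.

Our finite covers all come from Hamilton's theorem that abelian subgroups of Haken manifold groups are separable. Since constructing finite covers is a substantial part of [D1], Section 5 proves this theorem too. No result proved in [D1], [PS] or [AF] is used, and neither is virtual fibering or virtual specialness.

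**Borrowed ideas.** The observation that a torus with cyclic image must separate goes back to [PS, 4.1.3]. Lemma 3 distils Derbez's idea that an extremal Seifert piece acquires genus in a cyclic cover [D1, §§5.2 and 6.1]. The use of separability to embed compact sets in finite covers is Scott's [S2, Lemma 1.4].

## 2. Background

All tori are embedded. A closed Haken manifold is aspherical, so its fundamental group is torsion-free. A subgroup is *separable* if it is an intersection of finite-index subgroups. We use four theorems.

**(A) Torus decomposition** (Jaco–Shalen, Johannson, Thurston; see [AFW, Chapter 1]). A closed Haken manifold is cut by a minimal, possibly empty, family of disjoint incompressible tori into $\pi_1$-injective *pieces*, each Seifert fibred or hyperbolic of finite volume. These are the *JSJ tori*.

We fix a fibration on each Seifert piece. By minimality, if a JSJ torus has Seifert pieces on both sides, the fibres from the two sides are not isotopic in it.

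**(B) Soma** [So, Theorem 1]. Let $f\colon M\to N$ be a map of degree $d\ne0$ between closed Haken manifolds with $\|M\|=|d|\,\|N\|$. Then $f$ is homotopic to a map that restricts to a covering from the union of the hyperbolic pieces of $M$ to that of $N$. In particular, $f$ is $\pi_1$-injective on each hyperbolic piece.

This injectivity is our only use of the volume hypothesis. Soma's theorem is also the starting point of [D1].

**(C) Waldhausen** [W]. A homotopy equivalence between closed Haken manifolds is homotopic to a homeomorphism.

**(D) Hamilton** [Ha]; see Section 5. Every finitely generated abelian subgroup of the fundamental group of a closed Haken manifold is separable.

We also use an elementary observation.

**Observation.** *Let $S$ be an orientable aspherical Seifert manifold with regular fibre $h$. Let $\psi$ be a homomorphism on $\pi_1S$ with kernel $L$, such that $\psi(h)$ has infinite order. Then the cover of $S$ with group $\psi^{-1}\langle\psi(h)\rangle$ is a circle bundle, with fibre $h$, over a surface $F$ with $\pi_1F\cong L$.*

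Indeed, the group of the cover is $L\langle h\rangle$. It contains $h$, so the fibration lifts. The new base orbifold has group $L\langle h\rangle/\langle h\rangle\cong L$. This orbifold is good and $L$ is torsion-free, so there are no cone points. The surface $F$ may be noncompact.

## 3. Three lemmas

Assume the hypotheses of Theorem 2, and put
$$\pi=\pi_1N,\qquad \varphi=f_*\colon\pi_1M\to\pi .$$
Let $X\to M$ be the cover with group $\ker\varphi$. Its deck group is $\pi$. For $H\le\pi$, let $N_H$ be the cover of $N$ with group $H$, and let $M_H=X/H$. The map $f$ lifts to $f_H\colon M_H\to N_H$.

If $\Gamma\le\pi$ has finite index, then $f_\Gamma$ has nonzero degree, so it is surjective on rational homology. The first Betti numbers agree by hypothesis, and the second by Poincaré duality. Hence $f_\Gamma$ is a rational homology equivalence.

**Lemma 1.** *Let $A\le\pi$ be finitely generated and abelian. Suppose a loop $\gamma\subset M_A$ meets a torus $T\subset M_A$ transversely in exactly one point. Then $[\gamma]$ and $[T]$ both have nonzero image in $H_*(N_A;\mathbb Q)$.*

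*Proof.* Choose a compact set $Z\subset X$ that projects onto $T\cup\gamma$. Only finitely many $g\in\pi\setminus A$ satisfy $gZ\cap Z\ne\emptyset$. By (D), some finite-index subgroup $\Gamma\supset A$ contains none of them. Then $M_A\to M_\Gamma$ is injective on $T\cup\gamma$.

In $M_\Gamma$, the images of $\gamma$ and $T$ have intersection number $\pm1$, so both are nonzero in rational homology. They remain nonzero in $N_\Gamma$. The map $M_A\to N_\Gamma$ factors through $N_A$, and the lemma follows. ∎

**Lemma 2.** *If $C\le\pi$ is infinite cyclic, then every torus in $M_C$ bounds a compact submanifold.*

*Proof.* The manifold $N_C$ is homotopy equivalent to a circle, so $H_2(N_C;\mathbb Q)=0$. By Lemma 1, every torus in $M_C$ separates.

By Poincaré duality, $H^1_c(N_C;\mathbb Q)\cong H_2(N_C;\mathbb Q)=0$, so $N_C$ has one end. The group $\pi$ acts freely, properly and cocompactly both on $X$ and on the universal cover of $N$. Hence $M_C$ and $N_C$ are both quasi-isometric to the coset graph of $C$ in $\pi$, and they have the same number of ends (compare [S1]). So $M_C$ has one end, and one side of any separating torus has compact closure. ∎

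The third lemma does not involve $f$.

**Lemma 3.** *Let $Y$ be a compact connected orientable 3-manifold whose boundary is a single incompressible torus. Suppose that a finite, possibly empty, family of disjoint incompressible tori cuts $Y$ into Seifert manifolds. Let $\psi\colon\pi_1Y\to\mathbb Z$ satisfy $\psi(\pi_1\partial Y)=\mathbb Z$, and let $Y_n$ be the cover with group $\psi^{-1}(n\mathbb Z)$. Then $Y_n$ contains a nonseparating torus for some $n\geq1$.*

*Proof.* We may assume that every cutting torus separates $Y$. If $T$ is a cutting torus or $T=\partial Y$, let $Y_T\subset Y$ be the compact submanifold with boundary $T$.

Among these tori, choose one with $\psi(\pi_1T)\neq0$ and with $Y_T$ minimal under inclusion. Let $S$ be the Seifert piece of $Y_T$ adjacent to $T$. By minimality, $\psi$ vanishes on every other boundary torus of $S$. Write
$$\psi(\pi_1S)=m\mathbb Z,\qquad \psi(\pi_1T)=n\mathbb Z,$$
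where $m,n\ge1$ and $m$ divides $n$.

*Case $m<n$.* Then $T\ne\partial Y$. The connected manifold $W=\overline{Y\setminus Y_T}$ contains $\partial Y$, so its preimage in $Y_n$ is connected. Each component of the preimage of $S$ is attached to this preimage along $n/m\ge2$ tori. These tori are nonseparating.

*Case $m=n$.* Let $h$ be the regular fibre of $S$. We claim that $\psi(h)\ne0$.

Otherwise $\psi$ kills every fibre of $S$, including the exceptional ones. It then factors on $\pi_1S$ through $H_1(B;\mathbb Z)$, where $B$ is the underlying surface of the base orbifold. The sum of the boundary circles of any compact surface $B$ lies in $2H_1(B;\mathbb Z)$. Since $\psi$ kills all boundary circles except the one under $T$, we get $\psi(\pi_1T)\subset2\psi(\pi_1S)$. This contradicts $m=n$ and proves the claim.

Every boundary torus of $S$ contains a regular fibre, so the claim gives $\partial S=T$. Put $k=|\psi(h)|$. By the Observation, a component of the preimage of $S$ in $Y_k$ is a circle bundle over a compact surface $F$. This surface has three properties:

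- It has one boundary circle, because $\psi(\pi_1T)=\psi(\pi_1S)$.
- It is orientable, because otherwise $h$ would be conjugate to $h^{-1}$, whereas $\psi(h)\ne0$.
- It is not a disc, because $T$ is incompressible.

So $F$ contains a nonseparating simple closed curve. The torus over this curve is nonseparating in $Y_k$. ∎

## 4. Proof of Theorem 2

By (B), $\varphi$ is injective on the hyperbolic pieces of $M$.

**Step 1. If a Seifert piece $S$ of $M$ has regular fibre $h$ with $\varphi(h)\ne1$, then $\varphi$ is injective on $\pi_1S$.**

Put $C=\langle\varphi(h)\rangle\cong\mathbb Z$ and $L=\pi_1S\cap\ker\varphi$. Suppose that $L\ne1$.

The preimage of the JSJ tori cuts $M_C$ into covers of the pieces of $M$. By the Observation, one of these is a circle bundle $E$, with fibre $h$, over a surface $F$ with $\pi_1F\cong L$.

Choose a noncontractible simple closed curve in the interior of $F$. We may take it to be two-sided: if it is one-sided, use the boundary of its Möbius neighbourhood, which is noncontractible because $L$ is torsion-free. Over this curve lies an incompressible torus $T\subset\operatorname{int}E$, and $\varphi(\pi_1T)=C$.

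By Lemma 2, $T=\partial Y$ for a compact submanifold $Y\subset M_C$. Each component of the preimage of a JSJ torus misses $T$. Those that meet $Y$ therefore lie in its interior and are compact. They form a finite family of incompressible tori. This family cuts $Y$ into a circle bundle over a compact subsurface of $F$, together with finite covers of pieces of $M$. None of those pieces is hyperbolic, because $\varphi(\pi_1Y)=C$ is cyclic and $\varphi$ is injective on hyperbolic pieces.

Thus Lemma 3 applies to $\varphi\colon\pi_1Y\to C\cong\mathbb Z$, and some $Y_n$ contains a nonseparating torus. But $Y_n$ is a submanifold of $M_{C'}$, where $C'=\langle\varphi(h)^n\rangle$. This contradicts Lemma 2.

**Step 2. The map $\varphi$ does not kill the regular fibre of any Seifert piece.**

Suppose it kills the fibre of $S$. Then $\varphi$ is not injective on any piece adjacent to $S$. By (B) and Step 1, each such piece is Seifert fibred and its fibre is killed. Since $M$ is connected, the same holds for every piece.

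As $\pi$ is torsion-free, $\varphi$ also kills the exceptional fibres. For the same reason it kills each JSJ torus group, in which the fibres from the two sides generate a finite-index subgroup.

The quotient of $\pi_1M$ by all fibres and all JSJ torus groups is a free product of a free group and closed surface groups. The surfaces are the bases of the pieces, with their boundary circles capped by discs. This quotient has $H_3(\,\cdot\,;\mathbb Q)=0$. Since $\varphi$ factors through it and $N$ is aspherical, $f$ has degree zero. This is a contradiction.

**Step 3. The cover $X$ is simply connected.**

We now know that $\varphi$ is injective on every piece of $M$. So the preimage of the JSJ tori in $X$ consists of planes, which cut $X$ into simply connected pieces. By van Kampen's theorem, it suffices to show that each such plane $P$ separates $X$.

Let $A\cong\mathbb Z^2$ be the stabilizer of $P$ in $\pi$. Then $P/A$ is a torus in $M_A$ whose full preimage in $X$ is $P$. If $P$ does not separate, some loop in $X$ crosses it exactly once. The image $\gamma$ of this loop in $M_A$ crosses $P/A$ exactly once. But $\gamma$ represents an element of $\ker\varphi$, so $f_A\circ\gamma$ is null-homotopic. This contradicts Lemma 1.

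Hence $\varphi$ is an isomorphism. Since $M$ and $N$ are aspherical, $f$ is a homotopy equivalence. By (C), it is homotopic to a homeomorphism. This proves Theorems 2 and 1. ∎

## 5. Appendix: the finite covers

We prove (D) for $\pi=\pi_1N$, where $N$ is closed and Haken. Readers who accept Hamilton's theorem can skip this section. No novelty is claimed here: the gluing method is Hempel's [He], and the use of Dehn filling with primitive divisors follows Hamilton [Ha].

For an abelian group $P$, write $P^m$ for its subgroup of $m$-th powers. Let $V$ be a piece of $N$. A finite-index subgroup $U\le\pi_1V$ has *level $m$* if $U\cap P=P^m$ for every conjugate $P$ of a boundary torus group. The normal core of $U$ then also has level $m$, so we always take such subgroups to be normal.

We use the following classical results.

1. The group $\pi$ is residually finite. Each hyperbolic piece has a subgroup of level $p$ for all but finitely many primes $p$ [He, Theorem 1.1 and Lemma 4.1].
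2. Filling one cusp of a finite-volume hyperbolic 3-manifold gives, for all but finitely many slopes, a finite-volume hyperbolic manifold in which the core curve is a geodesic [T, §5.8]. The holonomy of a finite-volume hyperbolic 3-manifold can be defined over a number field [MR, §3.2].
3. Let $\lambda\neq0$ be an element of a number field that is not a root of unity. For every sufficiently large $j$, there is a prime ideal modulo which $\lambda$ has order exactly $j$ [Sch].
4. Finitely generated subgroups of Seifert manifold groups are separable [S2]. The same holds in virtually free groups, by M. Hall's theorem.
5. If a nontrivial element of $\pi$ has noncyclic centralizer, that centralizer is conjugate into the group of a JSJ torus or of a Seifert piece ([JS, Theorem VI.1.6]; see also [F, Theorem 1.1]).

In (3), different values of $j$ give different prime ideals. So the residue characteristic tends to infinity with $j$.

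**Lemma 4.** *Every $n\ge1$ has a positive multiple $m$ such that every piece of $N$ has a subgroup of level $m$.*

*Proof.* We may assume that the pieces have boundary.

*Seifert pieces.* We show that a Seifert piece $V$ has a subgroup of level $m$ for all large $m$. If its base orbifold has Euler characteristic zero, then $V$ is an $I$-bundle over a torus or Klein bottle. Its boundary group $P$ is then normal of index at most two, and we take $P^m$.

Otherwise, choose on each boundary torus a curve $d_i$ that forms a basis with the fibre $h$. Cap each boundary circle of the base by a disc with a cone point of order $m$. For large $m$ the resulting orbifold is hyperbolic, so it is finitely covered by a closed orientable surface $\hat F$ of genus at least two.

Pulling back gives a finite cover $V'$ of $V$ that is a circle bundle, with boundary groups $\langle h,d_i^m\rangle$. Filling the curves $d_i^m$ gives a circle bundle over $\hat F$. After replacing $\hat F$ by an $m$-fold cover, its Euler number is divisible by $m$. There is then a homomorphism $\pi_1V'\to\mathbb Z/m$ that sends $h$ to $1$ and kills all the filled curves. Its kernel has level $m$ in $\pi_1V$.

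*Hyperbolic pieces.* Let $T$ be a boundary torus of a hyperbolic piece $V$. Choose a basis $a,b$ of $\pi_1T$ that avoids the exceptional slopes in (2). Fill $T$ along $a$, and compose the holonomy with the adjoint representation. After conjugation, this gives a representation $\rho$ of $\pi_1V$ in $GL_3$ of a number field, with
$$\rho(a)=1,\qquad \rho(b)=\operatorname{diag}(\lambda,1,\lambda^{-1}),\qquad|\lambda|\ne1 .$$
The groups of the other boundary tori have unipotent image.

Since $\pi_1V$ is finitely generated, $\rho$ can be reduced modulo all but finitely many prime ideals. For large $j$, reduce it modulo a prime ideal given by (3), of residue characteristic $p\geq3$. The kernel meets $\pi_1T$ in $\langle a,b^j\rangle$. It contains $P^p$ for the group $P$ of every other boundary torus.

Repeat this with $a$ and $b$ exchanged. The intersection of the two kernels meets $\pi_1T$ in $(\pi_1T)^j$.

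*A common level.* Do this for every boundary torus of every hyperbolic piece, using a single large multiple $j$ of $n$. Let $p_1,\dots,p_r$ be all the residue characteristics that occur, and put
$$m=\operatorname{lcm}(j,p_1,\dots,p_r).$$
If $j$ is large enough, every Seifert piece has a subgroup of level $m$, and by (1) every hyperbolic piece has subgroups of levels $p_1,\dots,p_r$.

For a hyperbolic piece, intersect these $r$ subgroups with all the kernels constructed for it. Let $P$ be any of its boundary groups. Every subgroup being intersected contains $P^m$. The intersection meets $P$ inside
$$P^j\cap P^{p_1}\cap\dots\cap P^{p_r}=P^m .$$
So the intersection has level $m$. ∎

**Gluing.** Suppose we have finite-index normal subgroups $U_V\le\pi_1V$, one for each piece, which induce the same subgroup on the two sides of every JSJ torus. Then $\pi$ maps to the fundamental group of a finite graph of finite groups, with vertex groups $\pi_1V/U_V$. That group is virtually free [Se, II.2.6], hence residually finite. So some finite-index normal subgroup $\Gamma\le\pi$ satisfies $\Gamma\cap\pi_1V=U_V$ for all $V$. This has the following consequence.

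$(\ast)$ *Let $D$ be the group of a piece or of a JSJ torus, and let $U\le D$ have finite index. Then $\Gamma\cap D\subset U$ for some finite-index normal subgroup $\Gamma\le\pi$.*

To see this, assume that $U$ is normal of index $n$. Take subgroups $U_V$ of a common level $m$ divisible by $n$. If $D$ is a torus group, then $D^m\subset U$ already. If $D=\pi_1V$, replace $U_V$ by $U_V\cap U$, which still has level $m$. Now glue.

**Proof of (D).** Let $A\le\pi$ be finitely generated and abelian. By (1) we may assume that $A\ne1$. Put $B=\bigcap_\Gamma A\Gamma$, where $\Gamma$ runs over the finite-index normal subgroups of $\pi$. We must show that $B=A$. The groups $A$ and $B$ have the same image in every finite quotient of $\pi$, so $B$ is abelian by residual finiteness.

*Case 1: up to conjugacy, $B$ lies in the group $D$ of a Seifert piece or JSJ torus.* The subgroup $A$ is separable in $D$, by (4) or because $D\cong\mathbb Z^2$. By $(\ast)$, $B=A$.

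By (5), Case 1 applies whenever $B$ is noncyclic. In particular, the JSJ torus groups are separable in $\pi$. In the remaining cases $B=\langle b\rangle$ and $A=\langle b^n\rangle$ with $n\geq1$, and we must show that $n=1$.

*Case 2: $b$ is conjugate to a loxodromic element of a hyperbolic piece $V$.* Reducing the holonomy of $V$ by means of (3) gives a finite quotient of $\pi_1V$ in which the order of $b$ is divisible by $n$. By $(\ast)$, the same holds in some finite quotient of $\pi$. There the image of $A$ has index $n$ in the image of $B$. So $n=1$.

*Case 3: $b$ is not conjugate into a piece.* After conjugation, $b$ is a cyclically reduced word of positive length in the JSJ graph of groups. Being cyclically reduced means that finitely many elements of piece groups lie outside specified JSJ torus groups. Those torus groups are separable, so these conditions persist in some finite quotient $\pi/\Gamma$.

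Apply the gluing construction with $U_V=\Gamma\cap\pi_1V$. The image of $b$ is still cyclically reduced of positive length, so it has infinite order in the resulting virtually free group. By (4), the image of $A$ is separable in that group. It therefore contains the image of $b$, and $n=1$. ∎
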